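# A parabolic PDE with no inertial manifold of any regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth, dissipative, autonomous system of reaction–diffusion–advection equations on the circle whose global attractor lies in no finite-dimensional, positively invariant topological manifold. More strongly, every locally contractible, positively invariant set containing the attractor is infinite-dimensional, although the attractor itself has finite dimension. Earlier counterexamples exclude inertial manifolds of a prescribed regularity. Our obstruction is topological, so no continuous coordinate transform removes it. For ODEs in Hilbert spaces with a given self-adjoint linear part, we show that the classical spectral gap condition is necessary and sufficient for every n␣onlinearity to admit such a finite-dimensional set.

## 1 Introduction

### 1.1 Background and motivation

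An exact reduced model of a dissipative PDE is a finite-dimensional invariant manifold that carries all of its long-time dynamics. Hochs and Roberts [7] regard exact reduced models as generally out of practical reach. They develop a backward theory instead: near an equilibrium, a given PDE is close to another whose invariant manifolds are known exactly. We ask whether the forward goal is attainable even in principle, on a domain that contains the whole attractor.

Such manifolds are the *inertial manifolds* of Foias, Sell and Temam [5]. They exist under a spectral gap condition [5, 14, 17]. In special cases they exist without it, through spatial averaging [12] or a coordinate transform [10, Part I]. There are also counterexamples, each tied to a regularity class:

- Mallet-Paret, Sell and Shao [13] exclude normally hyperbolic inertial manifolds.
- Mora and Solà-Morales [15] and Romanov [18] exclude $C^1$ inertial manifolds.
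- Eden, Kalantarov and Zelik [2] exclude Lipschitz and log-Lipschitz ones, for abstract parabolic equations.
- Kostianko and Zelik [10, Part II] exclude Lipschitz ones for a system of PDEs on the circle.

None of these rules out a Hölder or merely continuous manifold, and there were reasons to hope for one. An attractor of finite fractal dimension lies in a finite-dimensional Hölder graph [4], which need not be invariant. Under mild conditions it also lies in a finite-dimensional, positively invariant, exponentially attracting set [1], which need not be a manifold. Robinson and Sánchez-Gabites [16] reproduce the discrete-time dynamics on such an attractor by a homeomorphism of a Euclidean space. Recently, Liu, Lu and Shi [11] obtained a local topological linearisation of the Navier–Stokes equations on $\mathbb T^3$, where the gap condition fails.

We show that a continuous inertial manifold need not exist. To our knowledge, this is the first obstruction that assumes no regularity at all.

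### 1.2 Results

**Theorem 1.1** (Intuitive formulation). *There is a smooth dissipative system $u_t=u_{xx}-u+f(x,u,u_x)$ on the circle for which no finite-dimensional manifold, however rough, is positively invariant and contains the attractor. The same holds for polyhedra and for all other locally contractible sets.*

The precise statement is Theorem 2.2. Theorem 2.4 gives such an example for every self-adjoint linear part that violates the spectral gap condition. Thus the Lipschitz and topological theories have the same threshold.

### 1.3 Ingredients of the proof

**Folding raises dimension.** Suppose that an invariant set $M$ contains an $m$-dimensional cell of states. Suppose also that the dynamics sends the boundary of this cell near one stable state, and its centre near another. Local contractibility lets us cap off and fill in the resulting fold inside $M$, which gives an $(m+1)$-dimensional cell. We build an equation that can fold each of the cells arising in this way.

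**Erasing a field.** To fold a cell, the equation must write a very small signal into a variable and then amplify it. So it must first erase that variable, at an arbitrarily high exponential rate. We use a drift in Fourier space, a mechanism that comes from [2, 10]. We realise it through a connection on a line bundle. Then it is exactly solvable even when the controlling fields depend on $x$.

**Reading with an imperfect clock.** An autonomous local PDE has no access to $t$, only to a field that approximates it. A variant of the moment method [3] removes the resulting errors.

### 1.4 Outline of this paper

Section 2 states the results. Section 3 develops the topological obstruction, and Section 4 contains two linear lemmas. We construct the PDE in Section 5 and analyse it in Section 6. Section 7 treats equations in Hilbert spaces.

### 1.5 Notation and conventions

We write $S^1=\mathbb R/2\pi\mathbb Z$, and $\langle\varphi\rangle$ for the mean of a function on $S^1$. Dimension means covering dimension. A space is *locally contractible* if each neighbourhood $N$ of each point contains a neighbourhood of that point that is contractible in $N$. We denote the Brouwer degree of $G$ on the interior of a compact set $P\subset\mathbb R^n$, at the value $0$, by $\deg(G,P)$.

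## 2 Preliminaries and results

### 2.1 Setup and goal

Let $V_d=H^d(S^1;\mathbb R^9)$, and let $V_\infty=\bigcap_dV_d$ be the graded Fréchet space of smooth functions. For $f\in C_c^\infty(S^1\times\mathbb R^9\times\mathbb R^9;\mathbb R^9)$, consider
$$u_t=u_{xx}-u+f(x,u,u_x).\tag{2.1}$$

We use the following standard facts [6, 19]. This equation generates a continuous semiflow $\Phi_t$ on every $V_d$ with $1\le d\le\infty$. If $B\subset V_1$ is bounded, then $\bigcup_{t\ge1}\Phi_tB$ is relatively compact in $V_\infty$. There is a compact global attractor $\mathcal A\subset V_\infty$, of finite fractal dimension, which is the union of all bounded complete orbits.

**Definition 2.1.** A set $M$ is *positively invariant* if $\Phi_tM\subset M$ for all $t\ge0$. A *topological inertial manifold* is a closed, positively invariant subset that attracts all bounded sets and is a finite-dimensional topological manifold, possibly with boundary.

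We impose no rate of attraction. Every such manifold contains $\mathcal A$, because it is closed and attracts $\mathcal A=\Phi_t\mathcal A$.

### 2.2 Main result

**Theorem 2.2.** *There is an $f\in C_c^\infty(S^1\times\mathbb R^9\times\mathbb R^9;\mathbb R^9)$ with the following property. For every $2\le d\le\infty$, every locally contractible, positively invariant set $M$ with $\mathcal A\subset M\subset V_d$ is infinite-dimensional. In particular, (2.1) has no topological inertial manifold.*

So no continuous closure, expressing the remaining modes through finitely many others, is exact on an invariant neighbourhood of the reduced attractor. Nor can a homeomorphism bring (2.1) into a normal form in which an invariant finite-dimensional coordinate subspace contains the attractor.

**Remark 2.3.** Backward theory is unaffected. Let $\Pi_N$ project onto the Fourier modes of order at most $N$. Replacing $f$ by $\Pi_Nf$ gives an equation with the flat inertial manifold $\Pi_NV_d$. The residual $(1-\Pi_N)f$ tends to zero in $V_\infty$, uniformly on compact subsets of $V_\infty$. So passing to a nearby system, as in [7], is sometimes unavoidable.

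### 2.3 A general class of ODEs in Hilbert spaces

Let $A$ be a self-adjoint operator with compact inverse on an infinite-dimensional real Hilbert space $H$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Fix $0\le\theta<1$ and set $V=D(A^\theta)$. Let $\mathcal F$ be the class of smooth, bounded, globally Lipschitz maps $F\colon V\to H$. Consider
$$\dot u=-Au+F(u).\tag{2.2}$$

**Theorem 2.4.** *The following are equivalent.*

1. $\sup_n(\lambda_{n+1}-\lambda_n)/\lambda_{n+1}^\theta=\infty$.
2. *For every $F\in\mathcal F$, equation (2.2) has a Lipschitz inertial manifold.*
3. *For every $F\in\mathcal F$, the attractor of (2.2) lies in a finite-dimensional, locally contractible, positively invariant subset of $V$.*

The implication from 1 to 2 is classical [5, 14, 17], and 2 clearly implies 3. We prove that 3 implies 1.

**Example 2.5.** Condition 1 fails for $1-\Delta$ on the cubic three-torus with $\theta=0$. It also fails for the Stokes operator on the square two-torus with $\theta=\frac12$. So no argument that uses only the Stokes operator and the order of the nonlinearity can produce even a continuous inertial manifold. We do not decide the question for the Navier–Stokes nonlinearity itself.

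## 3 Programmable semiflows

### 3.1 Instructions

Let $D=[-2,2]\times[-1,1]$. For a nondegenerate compact interval $J$, let $\phi_J$ be the increasing affine map with $\phi_J(J)=[-2,2]$. An *instruction* is a triple $(k,j,\varepsilon)$, where $k\ge1$ and $0\le j\le k$ are integers and $\varepsilon=\pm1$.

**Definition 3.1.** Let $\Phi$ be a continuous semiflow on a separable metric space, and let $\zeta$ be a continuous map from $D$ into this space. Let $U$ be a neighbourhood of $\zeta(D)$, with continuous functions $\rho,y,\xi_1,\xi_2,\ldots\colon U\to\mathbb R$ such that $(\rho,y)\circ\zeta=\mathrm{id}$.

The semiflow is *programmable along $\zeta$* if each instruction $(k,j,\varepsilon)$ with $k$ large comes with

- a nondegenerate compact interval $J\subset(-1,1)$ and a number $0<\delta<1/k$,
- indices $l'\ge1$ for $l=0,\ldots,k$, and
- a continuous time $t(u)\ge0$, defined for $u\in U$ with $\rho(u)\in J$,

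such that $u^+:=\Phi_{t(u)}u$ lies in $U$ and has the following properties.

**(P1)** The distance from $u^+$ to $\zeta(\{\phi_J(\rho(u))\}\times[-1,1])$ tends to zero as $k\to\infty$, uniformly in $j$, $\varepsilon$ and $u$.

**(P2)** If $1\le l\le k$ and $|\xi_l(u)|\ge\delta$, then $\xi_{l'}(u^+)$ has the sign of $\xi_l(u)$. If $|y(u)|\ge\frac12$, then $\xi_{0'}(u^+)$ has the sign of $y(u)$.

**(P3)** If $j=0$, then $y(u^+)\ge\frac34$. If $j\ge1$, then
$$y(u^+)\ge\tfrac34\quad\text{when } y(u)\ge\tfrac12\text{ and }\varepsilon\xi_j(u)\le\delta,$$
$$y(u^+)\le-\tfrac34\quad\text{when } y(u)\le-\tfrac12\text{ or }\varepsilon\xi_j(u)\ge1/k.$$

Thus $\rho$ selects an instruction, the $\xi_l$ form a memory, and $y$ holds the result of a test.

**Proposition 3.2.** *If $\Phi$ is programmable along $\zeta$, then every locally contractible, positively invariant set $M\supset\zeta(D)$ is infinite-dimensional.*

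We suppose that $M$ is finite-dimensional, and use two classical facts.

**(T1)** A finite-dimensional, locally contractible, separable metric space is an absolute neighbourhood retract, and sufficiently near maps into such a space are joined by a small homotopy [8, Chapters IV and V]. Hence for every $\eta>0$ there is an $\eta'>0$ with the following property. A continuous map into $M$ that is $\eta'$-close to a continuous map into $\zeta(D)$ is homotopic to it in $M$, with tracks of diameter below $\eta$.

**(T2)** If a compact metric space has dimension at most $m$, then every continuous map from it to $\mathbb R^{m+1}$ is a uniform limit of continuous maps that omit $0$ [9, Chapter VI].

### 3.2 Essential families

**Definition 3.3.** An *$m$-family* consists of a compact set $P\subset\mathbb R^{m+1}$, a continuous map $\iota\colon P\to M\cap U$, and closed *faces* $E_i^\pm\subset P$, for $i=0,\ldots,m$, whose union contains $\partial P$. We require the following.

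1. We have $\pm\rho\iota\ge1$ on $E_0^\pm$.
2. Each pair with $i\ge1$ is *recorded*: either $\pm\xi_l\iota>0$ on $E_i^\pm$ for some $l$, or $\pm y\iota\ge\frac12$ on $E_i^\pm$.
3. We have $\deg(G,P)\ne0$ for continuous maps $G=(G_0,\ldots,G_m)$ with $\pm G_i>0$ on $E_i^\pm$.

The maps $G$ in the last condition form a convex set and have no zeros on $\partial P$. So they all have the same degree.

**Lemma 3.4.** *If an $m$-family exists, then $\dim M\ge m+1$.*

*Proof.* The function $\rho$ and the recording functions form a map $\iota(P)\to\mathbb R^{m+1}$. Any sufficiently close map, composed with $\iota$, has the required signs on the faces, and hence has a zero. Now apply (T2). ∎

To *execute* an instruction on an $m$-family, we replace $P$ by $P'=\{\rho\iota\in J\}$, and $\iota$ by $\omega\mapsto\iota(\omega)^+$. The new faces $E_0^+$ and $E_0^-$ are the sets where $\rho\iota$ equals the right and the left endpoint of $J$, respectively. The other faces are intersected with $P'$.

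**Lemma 3.5.** *For $k$ large, executing $(k,j,\varepsilon)$ gives an $m$-family in which every pair with $i\ge1$ is recorded by some $\xi_l$. If $\xi_j$ records the pair $E_i^\pm$, this remains true when we first enlarge $E_i^\varepsilon$ to $\{\varepsilon\xi_j\iota\ge\delta\}$.*

*Proof.* Take $k$ so large that each recording function $\xi_l$ has $l\le k$ and satisfies $|\xi_l\iota|\ge1/k$ on its faces. The new map takes values in $M$ by invariance, and the new faces cover $\partial P'$. Condition 1 follows from (P1), and condition 2 from (P2).

For condition 3, let $G_0$ be $\rho\iota$ minus the midpoint of $J$, and let $G_1,\ldots,G_m$ be the old recording functions composed with $\iota$. This $G$ has the required signs on the old faces and on the new ones, enlarged or not. Its zeros lie in the interior of $P'$, so $\deg(G,P')=\deg(G,P)$ by excision. ∎

### 3.3 Proof of Proposition 3.2

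The set $P=[-2,2]$, with $\iota=\zeta(\cdot,0)$ and $E_0^\pm=\{\pm2\}$, is a $0$-family. By Lemma 3.4, it suffices to construct an $(m+1)$-family from an $m$-family.

*Folding.* First execute an instruction with $j=0$, so that $y\iota\ge\frac34$ everywhere. Then treat the $2m$ pairs $(i,\varepsilon)$ with $i\ge1$ in turn. For each, let $\xi_j$ be the function that currently records the $i$th pair, enlarge $E_i^\varepsilon$ as in Lemma 3.5, and execute $(k,j,\varepsilon)$ with $k$ large.

Write $(P,\iota)$ for the final family, $E_0^\pm$ for its zeroth faces, and $F_i^\pm$ for its enlarged faces. Let $E$ be the part of $P$ that lies in one of the original faces with $i\ge1$. Then $\partial P\subset E_0^+\cup E_0^-\cup E$. Applying (P3) at each step gives
$$y\iota\le-\tfrac34\ \text{ on }E,\qquad y\iota\ge\tfrac34\ \text{ outside }\textstyle\bigcup_{i\ge1}(F_i^+\cup F_i^-).\tag{3.1}$$

*Filling.* Let $\pi\colon U\to\zeta(D)$ be the map $(\rho,y)$, followed by the nearest-point projection onto $D$ and then by $\zeta$. By (P1), we can make $\iota$ as close to $\pi\iota$ as we wish, by taking the last $k$ large.

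By (T1), we can deform $\iota$ to $\pi\iota$ in $M\cap U$, changing $\rho$ and $y$ by less than $\frac18$. We continue the deformation inside $\zeta(D)$, keeping $\rho$ fixed and decreasing $y$ to $-1$. This gives a map $\tilde\iota\colon P\times[0,1]\to M\cap U$ with $\tilde\iota(\cdot,0)=\iota$. For $1\le i\le m$, define
$$\tilde E_0^\pm=E_0^\pm\times[0,1],\qquad\tilde E_i^\pm=F_i^\pm\times\{0\},$$
$$\tilde E_{m+1}^+=\{y\iota\ge\tfrac12\}\times\{0\},\qquad\tilde E_{m+1}^-=(E\times[0,1])\cup(P\times\{1\}).$$
By (3.1), these faces cover the boundary of $P\times[0,1]$. They satisfy conditions 1 and 2, with the last pair recorded by $y$.

Let $G$ have the required signs on $E_0^\pm$ and $F_i^\pm$. Then
$$\tilde G(\omega,\tau)=\bigl(G(\omega),\,(1-\tau)\,y\iota(\omega)-\tau\bigr)$$
has the required signs on the new faces. Every zero of $G$ lies in the interior of $P$ and has $y\iota\ge\frac34$, by (3.1). So the linear homotopy from $\tilde G$ to $(G(\omega),1-2\tau)$ has no zeros on the boundary. Hence $\deg(\tilde G,P\times[0,1])=-\deg(G,P)\ne0$. ∎

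## 4 Two linear lemmas

### 4.1 Erasing

For a real function $a$ on $S^1$ and a complex function $w$, set
$$L_aw:=w_{xx}+2ia\,w_x-a^2w=(\partial_x+ia)^2w-ia_xw.$$
The second expression shows that $\|w\|_{L^2}$ does not increase along solutions of $w_t=L_aw$. It also shows that $L_{a-1}(e^{ix}w)=e^{ix}L_aw$.

**Lemma 4.1.** *If $a_t=a_{xx}+c$ for a constant $c$, and $w_t=L_aw$, then*
$$\|w(t)\|_{L^2}\le e^{-c^2t^3/12}\|w(0)\|_{L^2}.$$

*Proof.* Let $\Theta$ be the primitive in $x$ of $a-\langle a\rangle$ with mean zero. Then $\Theta_t=\Theta_{xx}=a_x$. Hence $W=e^{i\Theta}w$ satisfies $W_t=(\partial_x+i\langle a\rangle)^2W$, where $\langle a\rangle=a_0+ct$. The $l$th Fourier coefficient of $W$ is multiplied by $\exp(-\int_0^t(l+a_0+c\tau)^2d\tau)$, and the integral is at least $c^2t^3/12$. ∎

### 4.2 Reading

Fix $\psi_0\in C_c^\infty((-1,1))$ with $\psi_0\ge0$ and $\int\psi_0=1$.

**Lemma 4.2.** *For integers $K\ge j\ge1$, there are a real $\psi\in C_c^\infty((-1,1))$ and a constant $C$ with the following property. Let $T\ge4$, and let $r,z$ be real solutions of*
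$$r_t=r_{xx}+r_x,\qquad z_t=z_{xx}-z$$
*for $-T\le t\le3$, with $\langle r\rangle=0$ and $|r|,|z|\le2$. Then*
$$\Bigl|\int_{-3}^3\bigl\langle\psi(t+r)\,z\cos jx\bigr\rangle\,dt-\bigl\langle z(0)\cos jx\bigr\rangle\Bigr|\le Ce^{-KT}.$$

*Proof.* For $|t|\le3$, we have $r=O(e^{-T})$, and the Fourier modes of $r$ and $z$ of order above $K$ sum to $O(e^{-KT})$. So, up to an error $O(e^{-KT})$, we may replace $\psi(t+r)$ by $\sum_{n<K}\psi^{(n)}(t)r^n/n!$ and discard those modes.

The remaining modes are $r_me^{imx+(im-m^2)t}$, with $m\ne0$, and $z_le^{ilx-(l^2+1)t}$. Set $\hat\psi(\lambda)=\int\psi(t)e^{-\lambda t}dt$. The integral becomes the finite sum of the terms
$$\frac1{2\,n!}\,r_{m_1}\cdots r_{m_n}z_l\,\lambda^n\hat\psi(\lambda),$$
where
$$l+\sum_am_a=\pm j,\qquad\lambda=1+l^2+\sum_am_a^2-i\sum_am_a.$$
The exponents $\lambda$ form a finite set $\Lambda$ that depends only on $j$ and $K$ and is closed under conjugation.

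If $\lambda=1+j^2$, then $\sum m_a=0$. This forces $l=\pm j$, and then $n=0$. These two terms add up to $\hat\psi(1+j^2)\langle z(0)\cos jx\rangle$.

Choose a real polynomial $Q$ that vanishes on $\Lambda\setminus\{1+j^2\}$ and has $Q(1+j^2)\hat\psi_0(1+j^2)=1$. Then $\psi=Q(d/dt)\psi_0$ has $\hat\psi=Q\hat\psi_0$, which proves the claim. ∎

## 5 Construction of the PDE

### 5.1 The system in covering coordinates

We use the unknown $q=(s,\vartheta,z,p,w,\tilde w)\in\mathbb R^3\times\mathbb C^3$, with $p=p_1+ip_2$. The field $s$ is a clock, $\vartheta$ drives the erasure, $z$ is the memory, $p_1$ selects an instruction, and $w$ holds the result of a test. We identify points related by the commuting maps
$$\Gamma_1\colon(s,p)\mapsto(s-12,-ip),\qquad\Gamma_2\colon(\vartheta,w,\tilde w)\mapsto(\vartheta-1,e^{ix}w,e^{-ix}\tilde w).$$

Fix smooth functions as follows. The functions $v,\alpha,\sigma$ are $12$-periodic, with values in $[0,1]$.

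- The function $v\le\frac14$ vanishes on $[1,11]$, is positive on $(-1,1)$, and equals $\frac14$ on $[-\frac12,\frac12]$.
- Within $[0,12]$, we have $\alpha=0$ on $[3,4]$ and $\alpha=1$ outside $(2.7,4.3)$.
- Within $[0,12]$, we have $\sigma=0$ on $[2.5,9.5]$ and $\sigma=1$ outside $(2,10)$.
- The function $b$ is $1$-periodic, with $b(\vartheta)=\vartheta$ for $|\vartheta|\le\frac14$.
- The function $c\in C_c^\infty((-\frac12,\frac12))$ equals $1$ on $[-\frac14,\frac14]$.
- The function $g\in C_c^\infty(\mathbb C;\mathbb C)$ satisfies $g(y+iy')=\frac12(y-y^3)-iy'$ for $|y|,|y'|\le2$.

Enumerate the instructions by $n\ge1$ in order of increasing $k$, so that $n\ge k$. Let $J_n=[2^{-n},\frac54 2^{-n}]$. Choose cut-off functions $\chi_n$ with disjoint compact supports in $(0,1)$, such that $\chi_n=1$ near $J_n$.

For $0\le s\le12$ and $|\vartheta|\le\frac12$, our system is
$$\begin{aligned}
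s_t&=s_{xx}+s_x+v(s)+\textstyle\sum_n\chi_n(p_1)f_n^s,\\
\vartheta_t&=\vartheta_{xx}-\alpha(s)b(\vartheta)+\textstyle\sum_n\chi_n(p_1)f_n^\vartheta,\\
z_t&=z_{xx}-z+\textstyle\sum_n\chi_n(p_1)f_n^z,\\
p_t&=p_{xx}+i\,c(\vartheta)\textstyle\sum_n\chi_n(p_1)f_n^p,\\
w_t&=L_aw+c(\vartheta)\bigl(\sigma(s)g(w)+\textstyle\sum_n\chi_n(p_1)f_n^w\bigr),\\
\tilde w_t&=L_{-a}\tilde w-\tilde w,
\end{aligned}\tag{5.1}$$
where $a=\vartheta-\alpha(s)b(\vartheta)$.

The terms $f_n$ are specified in Section 5.3. They are real, and vanish unless $\frac12<s<\frac{23}2$. The terms $f_n^s,f_n^\vartheta,f_n^z$ do not involve $\vartheta$, $w$ or $\tilde w$. So the equations match under $\Gamma_1$ near $s=12$, and under $\Gamma_2$ near $\vartheta=\frac12$. They therefore extend to a system that is invariant under both maps. In every case $p_1$ solves the heat equation during one passage of $s$ from $0$ to $12$.

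### 5.2 A coordinate transform

The loop $x\mapsto\operatorname{diag}(e^{ix},e^{-ix})$ is null-homotopic in $SU(2)$. So there is a smooth map $R\colon S^1\times\mathbb R\to SU(2)$ with
$$R(x,\vartheta)=R(x,\vartheta-1)\operatorname{diag}(e^{ix},e^{-ix}).$$
Let $e\colon(\mathbb R/12\mathbb Z)\times(\mathbb R/\mathbb Z)\times\mathbb R\to\mathbb R^3$ be a diffeomorphism onto a tubular neighbourhood of a torus. Set
$$u=\Psi(x,q):=\Bigl(e(s,\vartheta,z),\ e^{-i\pi s/24}p,\ R(x,\vartheta)\tbinom w{\tilde w}\Bigr)\in\mathbb R^9.$$

For each $x$, this is a covering map onto an open set $O\subset\mathbb R^9$, with deck group generated by $\Gamma_1$ and $\Gamma_2$. The chain rule gives
$$u_t-u_{xx}=\Psi_q(q_t-q_{xx})-\Psi_{xx}-2\Psi_{xq}q_x-\Psi_{qq}(q_x,q_x).$$
Hence (5.1) becomes $u_t=u_{xx}+f_0(x,u,u_x)$, with $f_0$ smooth on $S^1\times O\times\mathbb R^9$, provided the sums in (5.1) are smooth.

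For $(\rho,y)\in D$, let $q_{\rho,y}=(0,0,0,\rho,y,0)$ and $\zeta(\rho,y)=\Psi(\cdot,q_{\rho,y})$. Let $U$ consist of the functions $\Psi(\cdot,q)$ with $\|q-q_{\rho,y}\|_{C^1}<\frac1{10}$ for some $(\rho,y)\in D$. The lift $q$ is unique, and we set
$$\rho(u)=\langle p_1\rangle,\qquad y(u)=\langle\operatorname{Re}w\rangle,\qquad\xi_l(u)=\langle z\cos lx\rangle.$$

### 5.3 The terms for one instruction

Let $S_0$ solve $\dot S_0=v(S_0)$ with $S_0(0)=0$. It increases to $1$. For data in $U$, the heat equation gives $\|p_1(t)-\rho(u)\|_\infty\le C_0e^{-t}$. Choose $t_n>1$ such that $C_0e^{-t_n}$ is smaller than both
$$\operatorname{dist}(J_n,\{\chi_n\ne1\})\quad\text{and}\quad\operatorname{dist}\bigl(\operatorname{supp}\chi_n,\textstyle\bigcup_{m\ne n}J_m\bigr).\tag{5.2}$$
Set $s_n=S_0(t_n+1)\in(\frac12,1)$.

Let $(k,j,\varepsilon)$ be the $n$th instruction. Define
$$K=7(k^2+1),\qquad\mu=j^2+1,\qquad\gamma=\frac{e^{-\mu}}{2k},\qquad\delta=\frac{e^{-2\mu}}{4k},$$
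and fix an integer $\nu>0$ with $\nu^2\ge324(K+2)$. Choose nonnegative smooth functions as follows.

- The function $\beta\le1$ is supported in $(s_n,8.5)$, and equals $1$ on $[\frac12(s_n+1),8.4]$.
- The function $\tilde\beta\le1$ is supported in $(8,11.5)$, and equals $1$ on $[8.4,11.1]$.
- The function $\beta_0$ is supported in $(0,1)$, has integral $1$, and equals $\frac32$ on $[\frac14,\frac34]$.
- The function $h\le1$ equals $1$ on $(-\infty,-\frac14]$, and $0$ on $[\frac14,\infty)$.

For a large parameter $T$, set
$$f_n^s=T^{-1}\beta(s)+T^{-2}\tilde\beta(s).$$
Let $S$ solve $\dot S=v(S)+f_n^s(S)$ with $S(0)=0$. Its speed is $T^{-1}$ on $[1,8]$ and $T^{-2}$ on $[8.5,11]$. Define $t_*$ and $t^*$ by $S(t_*)=6$ and $S(t^*)=12$. For $T$ large, $S$ reaches $1$ before time $T$, so $5T\le t_*\le6T$. Finally, set
$$\begin{aligned}
f_n^\vartheta&=\nu T^{-1}\beta_0(s-3),\\
f_n^z&=e^{-2KT}\beta_0(s-7)\,p_2\cos Kx,\\
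f_n^p&=T^{-1/2}\beta_0(s-1)(\operatorname{Re}w-p_2)+T^{-1}\beta_0(s-10)(\phi_{J_n}(p_1)-p_2),\\
f_n^w&=e^{-T}\Bigl[e^{-\mu t_*}\psi_0\bigl(T(s-6)\bigr)\bigl(\gamma-2e^\mu h(p_2)\bigr)-\varepsilon\,\psi\bigl(T(s-6)\bigr)z\cos jx\Bigr].
\end{aligned}$$
Here $\psi$ is given by Lemma 4.2. If $j=0$, we omit the terms containing $h$ and $\psi$.

As $T\to\infty$, all of these terms tend to zero with all their derivatives, locally uniformly.

## 6 Dynamics of the constructed equation

### 6.1 Executing one instruction

Fix $n$. The *reduced system* is (5.1) with $\chi_n$ replaced by $1$ and every other $\chi_m$ replaced by $0$. In this subsection, asymptotic notation refers to $T\to\infty$. Estimates are uniform in $x$, and in initial data $u\in U$ with $\rho(u)\in J_n$.

**Proposition 6.1.** *For $T$ large, there is a continuous time $t(u)\ge1$ such that the reduced system has the following properties.*

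1. *The solution at time $t(u)$, after applying $\Gamma_1\Gamma_2^\nu$, is uniformly within $2^{1-n}+o(1)$ of $q_{\phi_{J_n}(\rho(u)),y'}$ for some $y'\in[-1,1]$.*
2. *Properties (P2) and (P3) hold, with $0'=K$ and $l'=l$ for $l\ge1$.*
3. *For $0\le t\le t(u)$, the values $(x,u,u_x)$ lie in a compact subset of $S^1\times O\times\mathbb R^9$ that is independent of $n$, $T$ and the initial data.*

*Proof.* We follow the solution as $s$ increases.

*The clock.* The equation for $s$ is scalar, so the comparison principle gives
$$S(t-1)\le s(t,x)\le S(t+1).\tag{6.1}$$
While $1\le s\le8$, the mean $\langle s\rangle$ has speed $1/T$. The function $r=T(s-\langle s\rangle)$ then satisfies $r_t=r_{xx}+r_x$ and $|r|\le2$.

Let $t_0$ be the time at which $\langle s\rangle=6$. It depends continuously on $u$, and $|t_0-t_*|\le1$. For $|t-t_0|\le T$, we have
$$T(s-6)=t-t_0+r,\tag{6.2}$$
and $r=O(e^{-T})$ near $t=t_0$. Set $t(u)=t^*+t_0-t_*$. Comparison from time $t_0$ onwards gives $s=12+o(1)$ at time $t(u)$.

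The fields $p_1$ and $\tilde w$ need no further attention. We have $p_1=\rho(u)+o(1)$ for $t\ge T$, and $\tilde w$ decays exponentially in $L^2$.

*Saving the old result, $1\le s\le2$.* Until $s$ reaches $2.7$, we have $|\vartheta|\le\frac1{10}$ and $a=0$. So $\operatorname{Re}w$ solves the scalar equation
$$Y_t=Y_{xx}+\tfrac12\sigma(s)(Y-Y^3).\tag{6.3}$$
If $\pm y(u)\ge\frac12$, then $\pm\operatorname{Re}w\ge\frac3{10}$ initially, and this inequality persists.

The first term of $f_n^p$ relaxes $p_2$ towards $\operatorname{Re}w$, with an integrated rate of order $T^{1/2}$. Afterwards, $p_2$ solves the heat equation until $s$ reaches $10$. By the maximum principle, $|p_2|\le2$, and for $2\le s\le10$,
$$\pm y(u)\ge\tfrac12\quad\Longrightarrow\quad\pm p_2\ge\tfrac14.\tag{6.4}$$

*Erasing, $3\le s\le4$.* At the start of this stage, $\vartheta=o(1)$. By (6.1), we have $\beta_0(s-3)=\beta_0(S(t)-3)+O(1/T)$. So $\vartheta=\nu+o(1)$ at the end of the stage.

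From $s=2.5$ until $f_n^w$ acts, $w$ solves $w_t=L_aw$. For a time of at least $T/3$, the clock lies in $[3.25,3.75]$ for all $x$. During this time $a=\vartheta$ and $a_t=a_{xx}+3\nu/(2T)$. By Lemma 4.1, afterwards
$$\|w\|_{L^2}=O(e^{-\nu^2T/324})=O(e^{-(K+2)T}).\tag{6.5}$$

We now apply $\Gamma_2^\nu$. Then $\vartheta=o(1)$ for the rest of the run, and $a=0$ once $s\ge4.3$.

*Reading, $s\approx6$.* Here $w_t=w_{xx}+f_n^w$. So far $z$ has solved $z_t=z_{xx}-z$, so $\langle z(t_0)\cos jx\rangle=e^{-\mu t_0}\xi_j(u)$ for $j\ge1$.

We integrate the mean of the equation for $w$, using (6.2), (6.5) and Lemma 4.2. Since $\mu t_*\le6(k^2+1)T$, we have $e^{-KT}=o(e^{-\mu t_*})$. After this stage, therefore,
$$\langle\operatorname{Re}w\rangle=e^{-T-\mu t_*}\bigl(B+o(1)\bigr),\qquad B=\gamma-2e^\mu\bar h-\varepsilon e^{-\mu(t_0-t_*)}\xi_j(u).\tag{6.6}$$
Here $\bar h=\int\langle\psi_0(t-t_0+r)h(p_2)\rangle\,dt\ge0$. By (6.4), we have $\bar h=0$ if $y(u)\ge\frac12$, and $\bar h=1+o(1)$ if $y(u)\le-\frac12$.

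Recall that $|t_0-t_*|\le1$ and $|\xi_j(u)|\le1$. This gives the following bounds.

- If $j=0$, the last two terms of $B$ are absent, so $B=\gamma$.
- If $y(u)\ge\frac12$ and $\varepsilon\xi_j(u)\le\delta$, then $B\ge\gamma-e^\mu\delta=\gamma/2$.
- If $\varepsilon\xi_j(u)\ge1/k$, then $B\le\gamma-e^{-\mu}/k=-\gamma$.
- If $y(u)\le-\frac12$, then $B\le\gamma-e^\mu+o(1)\le-\gamma$.

*Writing, $7\le s\le8$.* The term $f_n^z$ acts only at times in $[5T,9T]$. Outside this stage, each quantity $e^{(l^2+1)t}\langle z\cos lx\rangle$ is constant, and its initial value is $\xi_l(u)$. For $l\le k$, this stage changes it by
$$O\bigl(Te^{9(k^2+1)T-2KT}\bigr)=o(1).$$

Now let $l=K$ and $\pm y(u)\ge\frac12$. By (6.4), the integrand $\beta_0(s-7)\,p_2\cos^2Kx$ has the fixed sign $\pm$. So the change has this sign, and its size is at least a positive multiple of $e^{5K^2T-2KT}$, which tends to infinity. This proves (P2).

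*Amplifying, $8.5\le s\le12$.* After the reading, $w$ solves the heat equation for a time of at least $T^2-2$. Its non-constant part becomes $O(e^{-T^2})$, which is negligible compared with (6.6). So in the four cases above, $\operatorname{Re}w$ has the sign of $B$ at every point, and its modulus is at least $e^{-CT}$ for some $C$ independent of $T$. In every case $w=o(1)$ at this moment.

From then on, $\operatorname{Re}w$ solves (6.3) and stays in $[-1,1]$, while $\operatorname{Im}w$ stays $o(1)$. We have $\sigma=1$ for a time of at least $T^2-2$. Comparison with the ODE $\dot Y=\frac12(Y-Y^3)$ gives $\operatorname{Re}w=\operatorname{sgn}B+o(1)$ in the four cases. This proves (P3).

While $\sigma=1$, Poincaré's inequality gives
$$\tfrac d{dt}\|Y_x\|_{L^2}^2\le-2\|Y_{xx}\|_{L^2}^2+\|Y_x\|_{L^2}^2\le-\|Y_x\|_{L^2}^2.$$
So for all initial data, $w$ ends within $o(1)$ of a constant $y'\in[-1,1]$.

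*Returning.* The second term of $f_n^p$ has an integrated rate of order $T$. So at time $t(u)$,
$$p_1=\rho(u)+o(1),\qquad p_2=\phi_{J_n}(\rho(u))+o(1).$$
The fields $z$ and $\tilde w$ have decayed to $o(1)$. The map $\Gamma_1$ replaces $(p_1,p_2)$ by $(p_2,-p_1)$, and $|\rho(u)|\le2^{1-n}$. This proves part 1.

*Uniform bounds.* For $T$ large, the following are bounded by absolute constants throughout the run:

- the sup norms of $s$, $z$ and $p$;
- the oscillation of $\vartheta$ in $x$;
- the $L^2$ norms of $w$ and $\tilde w$;
- the terms $f_n$.

On each time interval of length two, a power of $\Gamma_2$ makes $|\vartheta|$ bounded by an absolute constant. Each component of $q$ then solves a heat equation whose lower-order coefficients and source are uniformly bounded. Heat kernel estimates, together with the initial $C^1$ bound, give a uniform $C^1$ bound. This proves part 3, and it justifies passing from $L^2$ to uniform estimates above. ∎

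### 6.2 Proof of Theorem 2.2

For each $n$, choose $T=T_n$ so large that Proposition 6.1 holds and the error $o(1)$ in its first part is below $2^{-n}$. Require also that the terms $\chi_nf_n$ have $C^n$ norm below $2^{-n}$ on $\{|z|,|p|,|w|\le n\}$. Then the sums in (5.1) are smooth.

*Instructions do not interfere.* Take a solution of the $n$th reduced system with $\rho(u)\in J_n$. We claim that it solves the full system (5.1) up to time $t(u)$.

For $t\ge t_n$, we have $\chi_n(p_1)=1$ by (5.2), so all other $\chi_m(p_1)$ vanish. For $t\le t_n$, (6.1) gives $s\le S_0(t+1)\le s_n$, so the terms $f_n$ vanish. Consider $m\ne n$ at such a time. If $t\le t_m$, then $s\le s_m$ and the terms $f_m$ vanish. If $t\ge t_m$, then $\chi_m(p_1)=0$, by (5.2) for the index $m$. This proves the claim.

*The set $\zeta(D)$ has a bounded past.* By $\Gamma_1$, the point $q_{\rho,y}$ is identified with $(12,0,0,i\rho,y,0)$. There $p_1=0$, so every $\chi_n$ vanishes. The spatially constant solution through this point obeys $\dot s=v(s)$ and $\dot w=\frac12(w-w^3)$, with the other components fixed. It exists for all negative times, with $11<s\le12$ and $w\in[-1,1]$.

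*The cut-off.* Let $f$ be $f_0+u$ multiplied by a function in $C_c^\infty(S^1\times O\times\mathbb R^9)$, and extended by zero. Choose this function equal to $1$ on the compact set of Proposition 6.1 and along the backward orbits just described. All of the solutions above then solve (2.1). In particular, $\zeta(D)\subset\mathcal A$.

Let $2\le d\le\infty$. Then $U\cap V_d$ is open in $V_d$. All the points $u^+$ lie in $\bigcup_{t\ge1}\Phi_tU$, which is relatively compact in $V_\infty$. On a compact subset of $V_\infty$, the sup norm induces the topology of $V_d$. Since $n\ge k$, part 1 of Proposition 6.1 therefore gives (P1) in $V_d$, and it gives $u^+\in U$ for large $k$.

So $\Phi$ is programmable along $\zeta$ on $V_d$, and Proposition 3.2 completes the proof. ∎

## 7 Equations without spectral gaps

We prove Theorem 2.4 by constructing a programmable semiflow when its first condition fails. The clock is now an ODE, so no filter is needed. We erase by rotations between neighbouring modes, as in [2].

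### 7.1 The equation

The quotient of $\{(s,\vartheta,p)\}=\mathbb R^2\times\mathbb C$ by $\Gamma_1$ and $\vartheta\mapsto\vartheta-1$ is diffeomorphic to $\mathbb T^2\times\mathbb R^2$. We embed it as an open subset of the span of the first four eigenvectors of $A$. Let $e_0,e_1,\ldots$ be the remaining orthonormal eigenvectors, with eigenvalues $\mu_0\le\mu_1\le\cdots$, and write $X=\sum_lX_le_l$.

For $i=0,1$, define a diagonal operator $B_i$ by
$$B_ie_{l+1}=(\mu_{l+1}-\mu_l)e_{l+1}\quad\text{for } l\ge0,\ l\equiv i\bmod2,$$
and let it vanish on the other basis vectors. Since condition 1 fails, $B_i$ is bounded from $V$ to $H$.

Choose smooth $1$-periodic functions $c_0,c_1$ with values in $[0,1]$ and disjoint supports. Each should vanish on $[-\frac14,\frac14]$ and equal $1$ on some interval. With the notation of Section 5, consider
$$\begin{aligned}
\dot s&=v(s)+\textstyle\sum_n\chi_n(p_1)f_n^s,\\
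\dot\vartheta&=-\alpha(s)b(\vartheta)+\textstyle\sum_n\chi_n(p_1)f_n^\vartheta,\\
\dot p&=i\textstyle\sum_n\chi_n(p_1)\,T_n^{-1}\beta_0(s-10)(\phi_{J_n}(p_1)-p_2),\\
\dot X&=\bigl(-A+c_0(\vartheta)B_0+c_1(\vartheta)B_1\bigr)X+\sigma(s)\bigl(\mu_0X_0+g(X_0)\bigr)e_0+\textstyle\sum_n\chi_n(p_1)f_n^X.
\end{aligned}$$

Let $\zeta(\rho,y)=(0,0,\rho,ye_0)$. Let $U$ consist of the states within $\frac1{10}$ of some point of $\zeta(D)$, in each of $s$, $\vartheta$, $p$ and in both the $H$ and the $V$ norms of $X$. Set $\rho=p_1$, $y=X_0$ and $\xi_l=(-1)^lX_l$.

For the $n$th instruction $(k,j,\varepsilon)$, choose $\nu>k$ with $\mu_\nu\ge\mu_k+3$, and use this $\nu$ in $f_n^\vartheta$. We now define
$$\Lambda=e^{2\mu_j},\qquad\gamma=\frac1{2k\Lambda},\qquad\delta=\frac1{4k\Lambda^2},$$
and let $t_*$ be the time at which $S=\frac32$. Then $T/2\le t_*\le2T$ for $T$ large.

While $s$ crosses $[3,4]$, we have $\vartheta=\nu\int_0^{s-3}\beta_0+o(1)$, which makes $\nu$ turns. So there are disjoint intervals $I_{\nu-1}<\cdots<I_0$ in $(3,4)$, independent of $T$, such that $c_{l\bmod2}(\vartheta)=1$ for $s\in I_l$ and $T$ large. Choose $\kappa_l\in C_c^\infty(I_l)$ with integral $\pi/2$, and set
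$$\begin{aligned}
f_n^X={}&e^{-T}\psi_0\bigl(T(s-\tfrac32)\bigr)\Bigl[e^{-\mu_jt_*}\bigl(\gamma-2\Lambda h(X_0)\bigr)-\varepsilon\xi_j\Bigr]e_\nu\\
&+T^{-1}\sum_{l<\nu}\kappa_l(s)\,(X_{l+1}e_l-X_le_{l+1}).
\end{aligned}$$
If $j=0$, we omit the terms containing $h$ and $\xi_j$.

### 7.2 Proof of Theorem 2.4

Take $u\in U$ with $\rho(u)\in J_n$, and let $t(u)$ be the time at which $s=12$. Since $p_1$ is constant, only the $n$th instruction acts.

The first term of $f_n^X$ acts while $|t-t_*|\le2$. During this time, $e^{\mu_jt_*}\xi_j$ equals its initial value $\xi_j(u)$ times a factor in $[\Lambda^{-1},\Lambda]$, for $j\ge1$. Also, if $|y(u)|\ge\frac12$, then $X_0$ has kept its sign and $|X_0|\ge\frac12$.

As after (6.6), the square bracket is therefore at least $\frac12\gamma e^{-\mu_jt_*}$ in the positive cases of (P3). It is at most $-\gamma e^{-\mu_jt_*}$ in the negative cases. The previous content of $X_\nu$ is
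$$O(e^{-\mu_\nu t_*})=o(e^{-T-\mu_jt_*}).$$
So in all of these cases $X_\nu$ acquires the sign required by (P3), with modulus at least $e^{-CT}$.

For $s\in I_l$, the modes $l$ and $l+1$ decay at the same rate $\mu_l$. So this stage replaces $(X_l,X_{l+1})$ by a positive multiple of $(X_{l+1},-X_l)$, and multiplies every other mode by a positive number. These stages together move $X_\nu$ to $X_0$ with its sign. They also move $(-1)^lX_l$ to $(-1)^{l+1}X_{l+1}$ with its sign, for each $0\le l<\nu$. This proves (P2), with $l'=l+1$.

At the end of these stages, $|X_0|\ge e^{-CT}$ in the cases of (P3), for a larger $C$. Finally, $\dot X_0=g(X_0)$ for a time of at least $T^2$, while the other modes decay and $p_2$ relaxes to $\phi_{J_n}(p_1)$. This gives (P3), and it gives (P1) if $T_n$ is large enough.

For $T_n$ large, the sums over $n$ are smooth, and these trajectories stay in a bounded subset of $V$ that is independent of $n$. We write the system in the form (2.2). We then cut off the nonlinearity outside a compact subset of the embedded $\mathbb T^2\times\mathbb R^2$ and outside a large ball in $V$. This gives $F\in\mathcal F$.

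As in Section 6.2, the set $\zeta(D)$ lies in the attractor. By Proposition 3.2, condition 3 fails. ∎
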